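\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\def\R{\mathbb{R}}
\def\PP{\mathbb{P}}
\def\RR{\mathcal{R}}
\def\O{\mathscr{O}}
\def\div{{\rm div}\,}
\def\Rey{\mathsf{Re}}
\def\eps{\varepsilon}

\begin{document}
\title{\bf Global attainability of stationary Navier-Stokes flows around a rotating rigid body}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}~We study the three-dimensional Navier-Stokes flow around a rigid body whose angular velocity is constant after a finite time. If the terminal Reynolds number is below an absolute constant, every Leray-Hopf weak solution converges to a stationary solution at an algebraic rate. The shape of the body, its earlier rotation and the initial energy are arbitrary. At any angular velocity, an energy-stable stationary solution attracts every weak solution outside a set of times of density zero. No times need be excluded if its far field is small.

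\section{Introduction}
A rigid body in a viscous incompressible fluid is set into rotation, and from some instant on it spins uniformly. We ask whether the flow, seen from the body, becomes stationary. For translation this is the starting problem of Finn \cite{F}, solved for small speeds by Galdi, Heywood and Shibata \cite{GHS}. For rotation it was solved by Takahashi \cite{T}, provided that the whole motion of the body, including its acceleration, is small. We show that only the terminal state matters.

Let the body $\O\subset\R^3$ be compact and connected with non-empty interior, and let $D=\R^3\setminus\O$ be an exterior domain with smooth boundary. We assume that the angular velocity satisfies
\begin{equation}\label{omega}
\omega\in C^1([0,\infty);\R^3),\qquad \omega(t)=\omega_0=ae_3\quad(t\ge t_0)
\end{equation}
for some $t_0\ge0$ and $a\ne0$. In the frame of the body, and with unit viscosity, the equations are
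\begin{equation}\label{NS}
\left\{\begin{aligned}
&\partial_tu+u\cdot\nabla u=\Delta u+(\omega\times x)\cdot\nabla u-\omega\times u-\nabla p,\quad \div u=0\quad\text{in }D,\\
&u|_{\partial D}=\omega\times x,\qquad u\to0\ \ (|x|\to\infty),\qquad u(0)=u_0 .
\end{aligned}\right.
\end{equation}
We write $u_s$ for a time-independent solution with $\omega=\omega_0$. For small $|a|$, Galdi \cite{G} constructed one with $u_s=O(1/|x|)$. Its leading term is a Landau solution \cite{FH}, so that in general one can expect $u_s\in L^{3,\infty}$, but not $u_s\in L^3$.

In \cite[Theorem 2.1]{T} the data are $u_0=0$ and $\omega=\psi(t)\omega_0$, where $\psi(0)=0$, $|\psi|\le1$ and $t_0=1$. Given $q>6$, it is assumed that
\begin{equation}\label{old}
(1+\max|\psi'|)\,|a|\le\delta(q,D),
\end{equation}
and a solution is found for which $u-u_s$ is $O(t^{-1/2+3/(2r)})$ in $L^r$, $3<r<q$, and $O(t^{-1/2+3/(2q)})$ in $L^\infty$. Galdi and Hishida \cite{GH} extended this to the transition from a translation to a general rigid motion, under a condition of the same form. Hishida and Maremonti \cite{HM} and Palma \cite{P} allow large data, but for a slowly translating body, where the wake gives $u_s\in L^3$. For the stability of small rotating flows under small perturbations see \cite{GS,HS}. Stability under large $L^2$ perturbations, as in \cite{KPS}, does not cover the starting problem, whose perturbation $-u_s$ may have infinite energy.

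Our first aim is to replace \eqref{old} by $q\,\Rey\le\delta$, where $\delta$ is an absolute constant and
\[
\Rey={\rm diam}\,\O\cdot\max_{x\in\O}|\omega_0\times x|
\]
is the terminal Reynolds number (Theorem \ref{thm1}). The conclusion holds for every $\omega$ satisfying \eqref{omega}, every $u_0$ of finite energy and every weak solution. Our second aim is to drop the smallness of $\Rey$ and to work with stationary solutions which are merely stable in the sense of the energy method \cite{S} (Theorem \ref{thm2}).

There are two main difficulties. First, the decay of $u_s$ in \cite{G,GK} is obtained for small data. We show that energy stability itself forces the scale-critical decay. Second, we can only bound $\int_0^T\|\nabla(u-u_s)\|_2^2dt$ by a multiple of $T^{1/2}$, so that the perturbation need not become small in a critical norm. Leray's argument \cite{L} for eventual regularity, combined with the decay estimates of the rotating Stokes semigroup, would then require a smallness depending on $D$ and $a$. We use this semigroup only on bounded time intervals. Instead, we apply the energy inequality on nested time intervals ending at the time of observation. On each of them we subtract the whole-space evolution of the low frequencies, and at each step we double the cut-off frequency.

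Splitting off a regular part and estimating the rest by energy goes back to Calder\'on \cite{C}; see \cite{BSS} for the growth $T^{1/2}$, and \cite{HM} for the use of a whole-space flow cut off near the body. The iteration is of Campanato type. In the stationary part we use Hedberg's argument \cite{He} for a refined Sobolev inequality; such inequalities are combined with Caccioppoli estimates in \cite{CJL}.

Section 2 contains the notation and the statements. Section 3 treats weak and stationary solutions, and Section 4 proves the theorems.

\section{Main theorems}
\subsection{Notation}
We put $B_\rho=\{|x|<\rho\}$, $\Omega_\rho=\{|x|>\rho\}$ and $\Sigma_\rho=B_{2\rho}\cap\Omega_\rho$. Fix a smooth non-increasing $\chi$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$, and let $\chi_\rho(x)=\chi(|x|/\rho)$. Velocities are extended to $\O$ by the rigid velocity. Unless a set is indicated, the Lebesgue norms $\|\cdot\|_r$, the weak norms $\|\cdot\|_{r,\infty}$ and the pairings $(\cdot,\cdot)$ refer to $\R^3$. Let $\dot H^1=\{w\in L^6\mid\nabla w\in L^2\}$, with dual $\dot H^{-1}$. We often use the scale-invariant inequality $\|w\|_{L^6(\Omega_\rho)}\le C\|\nabla w\|_{L^2(\Omega_\rho)}$ on $\dot H^1$.

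The closures of $C^\infty_{0,\sigma}(D)$ in $L^2$, $H^1$ and $\dot H^1$ are denoted by $H$, $V$ and $\dot V$. The last two consist of all solenoidal fields in $H^1$, respectively $\dot H^1$, which vanish on $\O$ \cite[Chapter III]{Gb}. The Helmholtz projections of $D$ and $\R^3$ are $P$ and $\PP$, and $S_k$ is the sharp Fourier cut-off to $|\xi|\le k$. Constants $C$ are absolute unless stated otherwise. Constants $K$ may depend on $D$, $a$, the solutions considered and fixed parameters, but not on the variable times, radii or frequencies.

Let $\O\subset B_R$, $b(t)=\chi_R\,\omega(t)\times x$ and $b_0=\chi_R\,\omega_0\times x$. For $u_0\in b(0)+H$, we call $u=b+y$ a \emph{weak solution} if $y\in C_w([0,\infty);H)\cap L^2_{\rm loc}([0,\infty);V)$, if $u(0)=u_0$, if \eqref{NS} holds when tested with $C^\infty_{0,\sigma}(D)$, and if the strong energy inequality
\begin{equation}\label{SEI}
\frac12\|y(t)\|_2^2+\int_\sigma^t\big[(\nabla u,\nabla y)+(u\cdot\nabla b_0,y)\big]ds\le\frac12\|y(\sigma)\|_2^2\qquad\text{for all }t\ge\sigma
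\end{equation}
holds for a.e.\ $\sigma\ge t_0$. A time $\sigma\ge t_0$ is \emph{admissible} if \eqref{SEI} holds and $y(\sigma)\in V$.

A \emph{stationary solution} is a field $u_s\in b_0+\dot V$ which satisfies the time-independent equation when tested with $C^\infty_{0,\sigma}(D)$. No further decay is assumed. We set
\[
\theta=\sup\{-(w\cdot\nabla u_s,w)\mid w\in V,\ \|\nabla w\|_2\le1\},\qquad
\mu=\limsup_{\rho\to\infty}\rho^{-1/2}\|u_s\|_{L^2(B_\rho)},
\]
and call $u_s$ \emph{energy-stable} if $\theta<1$. The number $\mu$ sees only the far field. It is at most $C\limsup_{|x|\to\infty}|x||u_s(x)|$, and it vanishes if $u_s\in L^3$.

\subsection{Main theorems}
Weak solutions exist for all $\omega$ satisfying \eqref{omega} and all $u_0\in b(0)+H$, see Proposition \ref{exist}. In both theorems these data are arbitrary, and $v=u-u_s$.

\begin{thm}\label{thm1}
There is an absolute constant $\delta>0$ with the following property. Let $6\le q<\infty$ and $q\,\Rey\le\delta$. Then there is an energy-stable stationary solution with $\|u_s\|_{3,\infty}\le C\,\Rey$, and every weak solution satisfies, as $t\to\infty$,
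\begin{equation}\label{rates}
\begin{gathered}
\|v(t)\|_r=O\big(t^{-\frac12+\frac3{2r}}\big)\quad(3<r\le q),\\
\|v(t)\|_\infty=O\big(t^{-\frac12+\frac1q}\big),\qquad
\|\nabla v(t)\|_2=O\big(t^{-\frac14}\big).
\end{gathered}
\end{equation}
Moreover, $\limsup_{t\to\infty}\|v(t)\|_{3,\infty}\le C\,\Rey$.
\end{thm}

We deduce this from a theorem in which $a$ is not restricted.

\begin{thm}\label{thm2}
Let $a\neq0$ be arbitrary and let $u_s$ be an energy-stable stationary solution. Then $u_s\in L^{3,\infty}$ and $\mu\le C\theta$. Every weak solution has the following properties.
\begin{enumerate}
\item[(i)] For each $\kappa>0$, as $T\to\infty$,
\[
\|u(T)\|_2^2+\int_0^T\|\nabla v\|_2^2\,dt+\big|\{t<T\mid\|v(t)\|_\infty>\kappa\}\big|=O(T^{1/2}).
\]
\item[(ii)] If $6\le q<\infty$ and $q\mu\le\delta_1$, where $\delta_1>0$ is an absolute constant, then \eqref{rates} holds and $\limsup_{t\to\infty}\|v(t)\|_{3,\infty}\le C\mu$.
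\end{enumerate}
\end{thm}

\begin{rmk}
By (i) there is at most one energy-stable stationary solution. For small $|a|$, Hardy's inequality identifies it with that of \cite{G,T}. The rates \eqref{rates} imply all those of \cite[Theorem 2.1]{T}, and the choice $q=\delta/\Rey$ gives $\|v(t)\|_\infty=O(t^{-1/2+C\,\Rey})$. Under \eqref{old} the solution of \cite{T} is regular for all $t>0$. For our large data, boundedness is asserted only for large $t$.
\end{rmk}

\begin{rmk}
If $\mu>0$, the exponents for $\|v\|_r$, $3<r\le q$, and for $\|\nabla v\|_2$ are optimal. Indeed, take $\rho_n\to\infty$ with $\|u_s\|_{L^2(B_{\rho_n})}\ge\frac\mu2\rho_n^{1/2}$, and $t_n=c\rho_n^2$ with $c$ small. Then (i) gives $\|v(t_n)\|_{L^2(B_{\rho_n})}\ge\frac\mu4\rho_n^{1/2}$, and we apply the H\"older and Sobolev inequalities.
\end{rmk}

\begin{rmk}
Assertion (ii) covers the whole range $\theta<1$ when the far field is small, in particular when $u_s\in L^3$. It also covers every $u_s$ whose $\theta$ is below an absolute constant. For the remaining energy-stable solutions we have not been able to remove the exceptional times in (i). Nothing is claimed for $\theta\ge1$.
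\end{rmk}

\section{Preliminary results}
The numbers $\Rey$, $\theta$ and $\mu$ are invariant under the Navier-Stokes scaling. Except in Proposition \ref{small}, we normalize $R=1$.

The operator $\RR w=(e_3\times x)\cdot\nabla w-e_3\times w$ generates the group $(e^{\alpha\RR}w)(x)=O_\alpha^\top w(O_\alpha x)$, where $O_\alpha$ is the rotation about $e_3$ by the angle $\alpha$. This group is isometric on $L^r$ and $\dot H^{\pm1}$, and it commutes with $\Delta$, $\PP$, $S_k$ and $\chi_\rho$. Note that $\RR b_0=0$. The mean $\Pi$ of the group over $(0,2\pi)$ satisfies
\begin{equation}\label{Pi}
\Pi\RR=\RR\Pi=0,\qquad I-\Pi=\frac1{2\pi}\int_0^{2\pi}\alpha\,e^{\alpha\RR}\RR\,d\alpha .
\end{equation}

We need a solenoidal truncation which commutes with rotations. With $r=|x|$, put
\[
E_\rho w=\chi_\rho w-r(\partial_r\chi_\rho)\,\nabla_{\mathbb S^2}\Delta_{\mathbb S^2}^{-1}(w\cdot x/r),
\]
where $\Delta_{\mathbb S^2}^{-1}$ acts on each sphere and annihilates constants. A solenoidal field on $\R^3$ has no flux through spheres, so that $\div E_\rho w=0$ for such $w$. Both $E_\rho w$ and $E_\rho^*w$ equal $w$ on $B_\rho$, vanish on $\Omega_{2\rho}$, and are bounded in $H^j$ by $C(j,\rho)\|w\|_{H^j(B_{2\rho})}$. By scaling, $E_\rho$ and $E_\rho^*$ are uniformly bounded on $L^2$ and $H^1$ for $\rho\ge1$. Hence they tend strongly to $I$ on these spaces. We write $E=E_1$.

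If $Y=\sum_jY_j$, where $Y_j$ has frequencies in $k_j<|\xi|\le k_{j+1}=2k_j$, then
\begin{equation}\label{emb}
\|Y\|_{3,\infty}\le CM,\qquad M=\sup_jk_j^{1/2}\|Y_j\|_2 .
\end{equation}
This follows from $\|S_kY\|_\infty\le CMk$, $\|(I-S_k)Y\|_2\le CMk^{-1/2}$ and Chebyshev's inequality.

Let $Aw=-P(\Delta w+a\RR w)$ with domain $\mathscr D(A)=\{w\in V\cap H^2(D)\mid\RR w\in L^2\}$, so that $(Aw,w)=\|\nabla w\|_2^2$.

\begin{prop}[\cite{Hi}, {\cite[Theorem 1.1]{HS}}]\label{semi}
For every $a$, the operator $-A$ generates a $C_0$-semigroup $T(t)$ on $H$. It extends to a $C_0$-semigroup on $L^p_\sigma(D)$, $1<p<\infty$, whose adjoint is the semigroup corresponding to $-a$, and
\[
\|\nabla^jT(t)f\|_r\le Kt^{-\frac j2-\frac32(\frac1p-\frac1r)}\|f\|_p
\]
for $j=0$, $p\le r\le\infty$, and for $j=1$, $p\le r\le3$.
\end{prop}

By duality and the semigroup property,
\begin{equation}\label{Tdiv}
\|T(t)P\div F\|_r\le Kt^{-\frac12-\frac32(\frac1p-\frac1r)}\|F\|_p\qquad(2\le p\le r\le\infty,\ p<\infty).
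\end{equation}
For $z_0\in H$ and $f,F$ continuous in time with values in $L^2$, consider
\begin{equation}\label{mild}
z(t)=T(t-\sigma)z_0-\int_\sigma^tT(t-s)P(f+\div F)\,ds .
\end{equation}
Approximating the data by smooth compactly supported ones, we obtain classical solutions $z_n\in C^1(H)\cap C(\mathscr D(A))$. By the energy equality they converge to $z$ in $C(H)\cap L^2(V)$ on bounded intervals. Thus $z$ satisfies the weak form of the linear equation and its energy equality. If $z_0\in V$, then \eqref{Tdiv} allows us to have $z_n\to z$ in $C(L^4)$ as well.

The next lemma transfers the equation to $\R^3$ without any estimate of the pressure near $\partial D$. This is what makes our constants independent of the body.

\begin{lem}\label{whole}
Let $\O\subset x_0+B_\rho$, let $\mathcal E$ be the operator $E_\rho$ with its center moved to $x_0$, and put $\eta=\omega_0\times x_0$. Suppose that $z\in\dot H^1$ is solenoidal, that $F\in L^2$, and that
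\begin{equation}\label{lin}
(-\Delta z-a\RR z+\div F,\varphi)=0\qquad\text{for all }\varphi\in C^\infty_{0,\sigma}(D).
\end{equation}
Then $Y=z-\PP\mathcal E^*z$ satisfies
\begin{equation}\label{Yeq}
-\Delta Y-a\RR Y=\PP(g-\div F)\quad\text{in }\R^3,
\end{equation}
where $g\in H^{-1}$ is supported in $x_0+\overline{B_{2\rho}}$ and is given by
\[
(g,\varphi)=(\nabla z-F,\nabla\mathcal E\varphi)-(\nabla\mathcal E^*z,\nabla\varphi)+(z,[\eta\cdot\nabla,\mathcal E]\varphi).
\]
For $z\in L^2_tH^1$ and $F\in L^2_tL^2$ the same holds with $\partial_tz$ and $\partial_tY$ added on the left.
\end{lem}
\begin{proof}
Since $\mathcal E$ commutes with rotations about $x_0$, we have $[a\RR,\mathcal E]=[\eta\cdot\nabla,\mathcal E]$. For $\varphi\in C^\infty_{0,\sigma}(\R^3)$, insert $\varphi-\mathcal E\varphi$ in \eqref{lin} and use
\[
-a(\RR z,\mathcal E\varphi)=-a(\RR\mathcal E^*z,\varphi)+(z,[\eta\cdot\nabla,\mathcal E]\varphi).
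\]
The result is \eqref{Yeq} tested with $\varphi$. The difference of the two sides of \eqref{Yeq} is therefore solenoidal and curl-free, hence a polynomial. It lies in $\dot H^{-1}+(1+|x|)L^2$, so it vanishes. In the time-dependent case we mollify in $t$ and note that $(z,\varphi-\mathcal E\varphi)=(Y,\varphi)$.
\end{proof}

\begin{prop}\label{exist}
For every $\omega$ satisfying \eqref{omega} and every $u_0\in b(0)+H$ there is a weak solution.
\end{prop}
\begin{proof}
On $[0,t_0]$ no energy inequality is required. The usual Galerkin method applies there, because the rotation term is skew-symmetric and $b$ is smooth in $x$ with compact support.

For $t\ge t_0$ we use Leray's regularization with mollifiers $J_n$. We solve \eqref{mild} for $z=y_n$ with $\sigma=t_0$, $z_0=y(t_0)$, $f=-\Delta b_0$ and $F=F_n=u_n\otimes J_nu_n$, where $u_n=b_0+y_n$ and $\div F_n=J_nu_n\cdot\nabla u_n$. A local solution in $C(H)$ exists by \eqref{Tdiv}. It satisfies \eqref{SEI} as an equality, with $J_nu_n\cdot\nabla b_0$ in place of $u\cdot\nabla b_0$. Hence it is global. On each interval $(t_0,T)$ the sequence $u_n$ is bounded in $L^\infty L^2\cap L^2H^1\subset L^3L^3$, and as usual a subsequence converges in $L^2L^2_{\rm loc}$ and in $C_w(L^2)$ to a solution $u$. To obtain \eqref{SEI} it suffices to prove convergence in $L^2L^2$. In the rest of this proof $K$ may depend on $T$, but not on $n$.

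Apply Lemma \ref{whole} to $u_n$ with $\mathcal E=E$. Integration by parts gives $|(g_n,\varphi)|\le K\|\varphi\|_{H^3(B_2)}$. Consequently, on $\Omega_3$,
\[
|\Delta^{-1}\div g_n|\le K|x|^{-2},\qquad |Y_n-u_n|+|\nabla(Y_n-u_n)|\le K|x|^{-3}.
\]
The other part of the pressure, $-\Delta^{-1}\div\div F_n$, has $L^{3/2}$ norm at most $C\|u_n\|_3^2$. We test the equation for $Y_n$ with $\zeta Y_n$, where $\zeta=\chi_{\rho'}-\chi_\rho$ and $\rho'>\rho\ge3$. The rotation term vanishes, and $(F_n,\nabla(\zeta u_n))=\frac12(|u_n|^2,J_nu_n\cdot\nabla\zeta)$. Thus $\frac d{dt}\int\zeta|Y_n|^2\le K\rho^{-1}(1+\|u_n\|_3^3)$. Letting $\rho'\to\infty$, we get
\[
\sup_{t_0\le t\le T}\|u_n(t)\|^2_{L^2(\Omega_{2\rho})}\le C\|u(t_0)\|^2_{L^2(\Omega_\rho)}+K/\rho ,
\]
which yields the required convergence.
\end{proof}

\begin{lem}\label{relative}
Let $u$ be a weak solution and $\sigma$ an admissible time. Suppose that $Z-b_0\in C([\sigma,t];V)$, $\partial_tZ\in C([\sigma,t];L^2_{\rm loc})$ and $\dot Z:=\partial_tZ-a\RR Z\in C([\sigma,t];H^{-1})$. Then $w=u-Z$ satisfies
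\[
\frac12\|w(t)\|_2^2+\int_\sigma^t\big[\|\nabla w\|_2^2+(w\cdot\nabla Z,w)+(\dot Z-\Delta Z+Z\cdot\nabla Z,w)\big]ds\le\frac12\|w(\sigma)\|_2^2 .
\]
\end{lem}
\begin{proof}
Put $\varphi=Z-b_0$. The field $E_\rho\varphi\in C^1(H)\cap C(V)$ has bounded support, so that it may be used as a test function, and $(\partial_t-a\RR)E_\rho\varphi=E_\rho\dot Z$. Using the skew-symmetry of $\RR$ and letting $\rho\to\infty$, we find
\[
\big[(y,\varphi)\big]_\sigma^t=\int_\sigma^t\big[(\dot Z,y)-(\nabla u,\nabla\varphi)-(u\cdot\nabla u,\varphi)\big]ds,\qquad
\frac12\big[\|\varphi\|_2^2\big]_\sigma^t=\int_\sigma^t(\dot Z,\varphi)\,ds .
\]
We combine these with \eqref{SEI}, noting that $w=y-\varphi$, that $(u\cdot\nabla b_0,y)=(u\cdot\nabla u,y)$, and that $(u\cdot\nabla u,w)=(u\cdot\nabla Z,w)$.
\end{proof}

We turn to the stationary problem. The H\"older and Sobolev inequalities in Lorentz spaces give
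\begin{equation}\label{tri}
|(w\cdot\nabla w,z)|\le C\|z\|_{3,\infty}\|\nabla w\|_2^2\qquad(w\in\dot H^1).
\end{equation}

\begin{prop}\label{small}
If $\Rey$ is below an absolute constant, there is a stationary solution with $\theta+\|u_s\|_{3,\infty}\le C\,\Rey$.
\end{prop}
\begin{proof}
Normalize ${\rm diam}\,\O=1$ and assume $\Rey\le1$. If $|a|\le1$, let $x_0$ be a point of $\O$. If $|a|>1$, then $\O$ lies within distance $1$ of the axis, and we let $x_0$ be the projection of a point of $\O$ onto the axis. In both cases $\O\subset x_0+B_3$ and $(1+|a|)|\eta|\le2\,\Rey$. We use Lemma \ref{whole} with $\rho=3$.

Let $r'$ be the distance from the line $x_0+\R e_3$ and $\varrho=\max_\O r'$, so that $|a|\varrho\le2\,\Rey$. The field
\[
b'=\mathcal E\eta+\chi\big(r'/(2\varrho)\big)\chi_3(x-x_0)\,\omega_0\times(x-x_0)
\]
is solenoidal, is supported in $x_0+\overline{B_6}$, and equals $\omega_0\times x$ near $\O$. Its second term has gradient at most $C|a|$, supported in a set of volume at most $C\varrho^2$. Also $a\RR b'=\eta\cdot\nabla b'-\mathcal E(\omega_0\times\eta)$. Hence
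\begin{equation}\label{lift}
\|\nabla b'\|_2+\|a\RR b'\|_{\dot H^{-1}}\le C\,\Rey .
\end{equation}

We claim that every $z$ as in Lemma \ref{whole} satisfies
\begin{equation}\label{linest}
\|z\|_{3,\infty}\le CM,\qquad M=\|\nabla z\|_2+\|F\|_2+\|F\|_{3/2,\infty}.
\end{equation}
Let the subscript $k$ denote the application of $S_{2k}-S_k$. We have $\|g\|_{H^{-1}}\le CM$, and $|\hat g(\xi)|\le CM$ for $|\xi|\le2$. Thus $\|g_k\|_{\dot H^{-1}}\le CMk^{1/2}$ for all $k>0$. The weak Young inequality gives $\|F_k\|_2\le CMk^{1/2}$. By \eqref{Yeq}, $\RR Y_k\in L^2$, so that $(\RR Y_k,Y_k)=0$ and $\|\nabla Y_k\|_2\le CMk^{1/2}$. Now \eqref{linest} follows from \eqref{emb} and $\|\PP\mathcal E^*z\|_{H^1}\le CM$.

For each $\Phi\in\dot H^{-1}$, the Galerkin method yields $z\in\dot V$ with $-\Delta z-a\RR z=\Phi$ on $C^\infty_{0,\sigma}(D)$ and $\|\nabla z\|_2\le\|\Phi\|_{\dot H^{-1}}$. We use this first to find a solution $z_0\in b'+\dot V$ of \eqref{lin} with $F=0$. We then use it to define $z_{n+1}-z_n\in\dot V$ as a solution with $F=z_n\otimes z_n-z_{n-1}\otimes z_{n-1}$, where $z_{-1}=0$. The norm $[z]=\|\nabla z\|_2+\|z\|_{3,\infty}$ controls $\|z\|_4$. Therefore \eqref{lift} and \eqref{linest} give
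\[
[z_0]\le C\,\Rey,\qquad [z_{n+1}-z_n]\le C([z_n]+[z_{n-1}])[z_n-z_{n-1}].
\]
For small $\Rey$ the sequence converges to a stationary solution with $[u_s]\le C\,\Rey$. The bound for $\theta$ follows from \eqref{tri}.
\end{proof}

\begin{prop}\label{decay}
Let $u_s$ be a stationary solution with $\theta\le1$, and put
\[
d(\rho)=\rho^{1/2}\|\nabla u_s\|_{L^2(\Omega_\rho)},\qquad\tau=\limsup_{\rho\to\infty}d(\rho).
\]
Then $\RR u_s\in\dot H^{-1}$, $(I-\Pi)u_s\in L^2$, $\mu\le C\tau$ and $\tau\le C\min\{\mu,\theta\}$. For each $\eps>\tau$ and all large $\rho$,
\begin{equation}\label{tail}
\begin{gathered}
\|u_s\|_{L^2(B_\rho)}+\|\nabla u_s\|_{L^{6/5}(B_\rho)}\le C\eps\rho^{1/2},\\
\|u_s\|_{L^6(\Omega_\rho)}+\|\nabla u_s\|_{L^2(\Omega_\rho)}\le C\eps\rho^{-1/2},\qquad\|u_s\|_{L^{3,\infty}(\Omega_\rho)}\le C\eps .
\end{gathered}
\end{equation}
\end{prop}
\begin{proof}
We write $u=u_s$.

\emph{Step 1: a pointwise bound.} For a unit vector $\nu$ and $t\ge1$, let $w=e^{-|x|^2/8t}\,\nu\times x$. This field is solenoidal, and $w\cdot\nabla w=2t(I-\nu\otimes\nu)\nabla e^{-|x|^2/4t}$. Since $\div u=0$,
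\[
-(w\cdot\nabla u,w)=2t(4\pi t)^{3/2}\,\nu\cdot\mathbb D_t(0)\nu ,
\]
where $\mathbb D_t$ is the symmetric gradient of $e^{t\Delta}u$. On the other hand, $w-Ew\in V$, $\|\nabla w\|_2=Ct^{3/4}$ and $\|Ew\|_{H^1}\le Ct^{1/2}$. So the left-hand side is at most $C\theta t^{3/2}+Kt^{5/4}$. The same holds for all translates of $w$.

Fix $\theta'>\theta$. As $\mathbb D_t$ is trace-free, the upper bound for its eigenvalues gives $\|\mathbb D_t\|_\infty\le C\theta'/t$ for large $t$. We integrate $\partial_te^{t\Delta}u=2\,\div e^{t\Delta/2}\mathbb D_{t/2}$ from $\infty$ and recall that $u\in L^6$. It follows that $t^{1/2}\|e^{t\Delta}u\|_\infty$ is at most $C\theta'$ for large $t$, and at most $K$ for all $t>0$.

Let $\mathcal M$ be the maximal function of $|\nabla u|$. Then $|u-e^{t\Delta}u|\le Ct^{1/2}\mathcal M$. At a given point, choose $t$ so that the bound for $e^{t\Delta}u$ equals $|u(x)|/2$; this $t$ is large if $|u(x)|$ is small. We obtain
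\begin{equation}\label{hed}
|u|^2\le K\mathcal M,\qquad |u|^2\le C\theta'\mathcal M+K|u|^3 .
\end{equation}
In particular $u\in L^4$. Lemma \ref{whole} with $\mathcal E=E$ and $F=u\otimes u$ shows that $\RR u=\RR Y+\PP\RR E^*u\in\dot H^{-1}$. By \eqref{Pi}, $(I-\Pi)u\in\dot H^{-1}\cap\dot H^1\subset L^2$.

\emph{Step 2: a Caccioppoli inequality.} By Step 1 the pressure satisfies $\nabla p=\div G$ in $D$ with some $G\in L^2$. Its mean $\bar p$ over the rotations satisfies $\nabla\bar p=\Pi\,\div(\nabla u-u\otimes u)$, where $a$ does not appear. Let $\rho\ge1$, let $c_\rho$ be the mean of $p$ on $\Sigma_\rho$, and put
\[
X=\rho^{-1/2}\|u\|_{L^2(\Sigma_\rho)},\qquad W=\rho^{1/2}\|u\|^2_{L^4(\Sigma_\rho)},
\]
so that $X^2\le CW$. The Ne\v cas inequality on $\Sigma_\rho$ gives
\[
\|p-c_\rho\|_{L^2(\Sigma_\rho)}\le K,\qquad \|\bar p-c_\rho\|_{L^2(\Sigma_\rho)}\le C\rho^{-1/2}(d(\rho)+W).
\]
Testing the equation with $(\chi_{\rho'}-\chi_\rho)u$, we get $\int(\chi_{\rho'}-\chi_\rho)|\nabla u|^2=\mathcal I(\rho')-\mathcal I(\rho)$, where
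\[
\mathcal I(\rho)=\int\Big[\frac12|u|^2\Delta\chi_\rho+\Big(\frac12|u|^2+p-c_\rho\Big)u\cdot\nabla\chi_\rho\Big]dx .
\]
The contribution of $p-\bar p$ equals $\int(p-\bar p)(u-\Pi u)\cdot\nabla\chi_\rho=o(1/\rho)$. Hence $\rho|\mathcal I(\rho)|\le CX(X+W+d(\rho))+o(1)$. Since $W+d(\rho)=O(\rho^{1/2})$, we have $\mathcal I(\rho')\to0$ as $\rho'\to\infty$. Therefore
\begin{equation}\label{cacc}
d(2\rho)^2\le CX\big(X+W+d(\rho)\big)+o(1)\qquad(\rho\to\infty).
\end{equation}

\emph{Step 3: conclusion.} We split $\nabla u$ at the radius $\rho/2$. The maximal theorem for the outer part, and $\int_{\Sigma_s}|\nabla u|\le Cs\,d(s)$ for the inner part, yield
\[
\rho^{1/2}\|\mathcal M\|_{L^2(\Sigma_\rho)}\le C\sum_{j\ge1}2^{-j}d(2^{-j}\rho).
\]
Let $d^*(\rho)=\sup_{s\le\rho}d(s)$, which is finite. The first bound in \eqref{hed} gives $W\le Kd^*(\rho)$. Then \eqref{cacc} gives $d(2\rho)^2\le K(1+d^*(\rho))^{3/2}$, so that $d$ is bounded.

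Now $\||u|^3\|_{L^2(\Sigma_\rho)}=O(\rho^{-3/2})$. The second bound in \eqref{hed}, with $\theta'\downarrow\theta$, shows that $\limsup W\le C\theta\tau$. Thus $X_\infty=\limsup X$ is at most $C\min\{\mu,(\theta\tau)^{1/2}\}$, while \eqref{cacc} implies $\tau^2\le CX_\infty(X_\infty+\tau)$. This proves $\tau\le C\min\{\mu,\theta\}$.

The Lebesgue bounds in \eqref{tail}, and with them $\mu\le C\tau$, follow from the Sobolev inequality on $\Omega_s$ and H\"older's inequality on dyadic annuli. Finally, for $\lambda>0$ and $s=\eps/\lambda$, the set $\{x\in\Omega_\rho\mid|u|>\lambda\}$ has measure at most $|B_s|+\lambda^{-6}\|u\|^6_{L^6(\Omega_\rho\cap\Omega_s)}\le C(\eps/\lambda)^3$.
\end{proof}

\section{Proof of the main theorems}
Let $u_s$ be energy-stable, let $u$ be a weak solution, and put
\[
Q(w)=\|\nabla w\|_2^2-(w\cdot\nabla w,u_s)\ge(1-\theta)\|\nabla w\|_2^2 .
\]
By \eqref{tri} and \eqref{tail} this is a bounded quadratic form on $\dot V$. We first show that, far from the body, its coercivity does not degenerate as $\theta\to1$. We then prove an energy estimate at one frequency scale and a local regularity lemma, and finally iterate over the scales.

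\begin{lem}\label{coer}
There is an absolute constant $\tau_0>0$ such that, if $\tau\le\tau_0$, then for some $\rho_0\ge1$ we have $\|\nabla w\|^2_{L^2(\Omega_{\rho_0})}\le4Q(w)$ for all $w\in\dot V$.
\end{lem}
\begin{proof}
Otherwise there are $w_n$ with $\|\nabla w_n\|_{L^2(\Omega_n)}=1$ and $Q(w_n)<1/4$. They are bounded in $\dot V$, so we may assume that $z_n=w_n-w\rightharpoonup0$ for some $w\in\dot V$. Then $Q(w_n)=Q(w)+Q(z_n)+o(1)$ and $\liminf\|\nabla z_n\|_2\ge1$. The part of $(z_n\cdot\nabla z_n,u_s)$ over a fixed ball tends to zero, because $z_n\to0$ in $L^3_{\rm loc}$ and $u_s\in L^6$. If the ball is large, the remaining part is at most $C\tau_0\|\nabla z_n\|_2^2$, by \eqref{tri} and \eqref{tail}. For $C\tau_0\le1/2$ we get $\liminf Q(w_n)\ge1/2$, a contradiction.
\end{proof}

If $\tau>\tau_0$, we take $\rho_0=1$ and allow the constants $C$ below to depend on $\theta$. If $\tau\le\tau_0$, they remain absolute. In either case the splitting $w'=\chi_{\rho_0}w$, $w''=w-w'$ satisfies
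\begin{equation}\label{split}
\|w'\|_{H^1}\le KQ(w)^{1/2},\qquad\|\nabla w''\|_2\le CQ(w)^{1/2}.
\end{equation}

Since $v(t)\in L^2+\dot H^1$, the quantity $h(k,t)=\|(I-S_k)v(t)\|_2$ is finite. For $0<k\le1$ and an admissible $\sigma$, we define the \emph{decomposition at $(k,\sigma)$} by
\[
\ell(t)=U(t-\sigma)S_kv(\sigma),\qquad m=\ell-E\ell,\qquad w=v-m\qquad(t\ge\sigma),
\]
where $U(s)=e^{s\Delta}e^{as\RR}$, and we put
\[
N=\sum_{i\ge1}2^{-3i/2}h(2^{-i}k,\sigma).
\]
The part of $\ell(t)$ with frequencies in $2^{-i}k<|\xi|\le2^{1-i}k$ has $L^2$ norm at most $h(2^{-i}k,\sigma)$. Bernstein's inequality therefore gives
\begin{equation}\label{m}
\|m\|_\infty+\|\nabla m\|_3+\|E\ell\|_{C^2}+\|E\Delta\ell\|_2\le Ck^{3/2}N,\qquad\|\nabla m\|_2\le C\|\nabla\ell(\sigma)\|_2 .
\end{equation}

We check that Lemma \ref{relative} applies to $Z=u_s+m$. With $s=t-\sigma$,
\begin{equation}\label{Z}
Z=(I-S_k)u_s+(I-e^{s\Delta})S_k\Pi u_s+(I-U(s))S_k(I-\Pi)u_s+U(s)S_ku(\sigma)-E\ell .
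\end{equation}
By Proposition \ref{decay}, each term is continuous in $H^1$. Moreover $Z$ is solenoidal and equals $\omega_0\times x$ on $\O$, the derivative $\partial_tZ=(I-E)(\Delta+a\RR)\ell$ is continuous in $L^2_{\rm loc}$, and $\dot Z=(I-E)\Delta\ell-a\RR u_s$ is continuous in $H^{-1}$. As $\RR u_s\in\dot H^{-1}$, the stationary equation can be tested with any element of $V$. We obtain
\begin{gather}
\frac12\|w(t)\|_2^2+\int_\sigma^t\big[Q(w)+(w\cdot\nabla m,w)+(f,w)\big]ds\le\frac12\|w(\sigma)\|_2^2,\label{wen}\\
f=\Delta E\ell-E\Delta\ell+u_s\cdot\nabla m+m\cdot\nabla u_s+m\cdot\nabla m .\notag
\end{gather}

\begin{lem}\label{key}
Let $\eps>\tau$ and $\Lambda\ge1$. There is $k_*\in(0,1]$ with the following property. If $k\le k_*$, if $\sigma$ is admissible, and if
\begin{equation}\label{hyp}
h(2^{-i}k,\sigma)\le\eps(2^{-i}k)^{-1/2}\qquad(i\ge1),
\end{equation}
then the decomposition at $(k,\sigma)$ satisfies, for $\sigma\le t\le\sigma+\Lambda k^{-2}$,
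\begin{gather}
\|w(t)\|_2^2+\int_\sigma^tQ(w)\,ds\le e^{\frac14+C_1\Lambda\eps^2}\Big\{\big(h(k,\sigma)+C_1k^{3/2}N\big)^2+C_1\Lambda^2\eps^2N^2\Big\},\label{key1}\\
h(k,t)\le\min\big\{\|w(t)\|_2,\ C_1k^{-1}Q(w(t))^{1/2}\big\}+C_1k^{3/2}N .\label{key2}
\end{gather}
Here $Q=\infty$ outside $V$, and $C_1\ge1$ is absolute if $\tau\le\tau_0$.
\end{lem}
\begin{proof}
By \eqref{hyp}, $k^{3/2}N\le C\eps k$ and $\|\nabla\ell(\sigma)\|_2\le C\eps k^{1/2}$. We abbreviate $Q=Q(w)$ and use \eqref{split} and \eqref{m}. The terms near the body satisfy
\[
|(\Delta E\ell-E\Delta\ell,w)|+|(u_s\cdot\nabla m+m\cdot\nabla u_s,w')|\le Kk^{3/2}NQ^{1/2}.
\]
Next, \eqref{tail} with $\rho=1/k$ gives
\begin{align*}
|(u_s\cdot\nabla m+m\cdot\nabla u_s,w'')|&\le Ck^{3/2}N\Big\{\big(\|u_s\|_{L^2(B_\rho)}+\|\nabla u_s\|_{L^{6/5}(B_\rho)}\big)\|w''\|_6\\
&\hspace{22mm}+\big(\|u_s\|_{L^6(\Omega_\rho)}+\|\nabla u_s\|_{L^2(\Omega_\rho)}\big)\|w\|_2\Big\}\\
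&\le C\eps kN\big(Q^{1/2}+k\|w\|_2\big).
\end{align*}
Also $|(m\cdot\nabla m,w)|\le\|m\|_6\|\nabla m\|_3\|w\|_2\le C\eps k^2N\|w\|_2$. The constant $K$ above comes with an extra factor $k^{1/2}$. Taking $k_*$ so small that $Kk_*^{1/2}\le\eps$, we arrive at
\[
|(f,w)|\le\frac14Q+\frac{k^2}{8\Lambda}\|w\|_2^2+C\Lambda\eps^2k^2N^2 .
\]
Similarly, for small $k_*$,
\[
|(w\cdot\nabla m,w)|\le C\eps k\|w\|_3^2\le C\eps k\big(KQ+Q^{1/2}\|w\|_2\big)\le\frac14Q+C\eps^2k^2\|w\|_2^2 .
\]
Since $w(\sigma)=(I-S_k)v(\sigma)+E\ell(\sigma)$, estimate \eqref{key1} follows from \eqref{wen} and Gronwall's inequality.

For \eqref{key2} we use $(I-S_k)v=(I-S_k)(w-E\ell)$ together with
\[
\|(I-S_k)w\|_2\le\|w'\|_2+k^{-1}\|\nabla w''\|_2\le(K+Ck^{-1})Q^{1/2},
\]
and take $Kk_*\le1$.
\end{proof}

\begin{lem}\label{local}
There are $\lambda_*\in(0,1]$ and $K$ with the following property. Consider a decomposition at $(k,\sigma')$ with $\|\nabla\ell(\sigma')\|_2\le1$, and an admissible time $\sigma\ge\sigma'$. If $\lambda:=\|w(\sigma)\|_{H^1}+k^{3/2}N\le\lambda_*$, then
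\[
\|w(t)\|_{H^1}+\|w(t)\|_\infty\le K\lambda\qquad(\sigma+1\le t\le\sigma+2).
\]
\end{lem}
\begin{proof}
By \eqref{m}, $\|Z\|_6+\|\nabla Z\|_2\le K$ and $\|f\|_2\le K\lambda$. Put $G(z)=z\otimes z+Z\otimes z+z\otimes Z$, so that $\|G(z)\|_2\le\|z\|_4^2+K\|z\|_3$. We solve \eqref{mild} with $z_0=w(\sigma)$ and $F=G(z)$ in $C([\sigma,\sigma+2];H\cap L^4)$. By \eqref{Tdiv} the time kernel is at most $K(t-s)^{-7/8}$, so that the linear part has norm at most $1/2$ with respect to a suitable exponential weight in time. For small $\lambda_*$, the contraction principle gives a solution with $\|z\|_2+\|z\|_4\le K\lambda$.

To identify $z$ with $w$, let $z_n$ be the classical approximations described after \eqref{mild}, with data $f_n\to f$ and $F_n\to G(z)$ in $C(L^2)$. Lemma \ref{relative} applies to $Z+z_n$. As a functional on $V$, the residual of this field is $f-f_n+\div(G(z_n)-F_n)$, which tends to zero uniformly in time. For $w_n=w-z_n$ we have
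\[
|(w_n\cdot\nabla(Z+z_n),w_n)|\le\|\nabla Z\|_2\|w_n\|_4^2+\|z_n\|_4\|w_n\|_4\|\nabla w_n\|_2\le\frac12\|\nabla w_n\|_2^2+K\|w_n\|_2^2 .
\]
Since $w_n(\sigma)\to0$, Gronwall's inequality yields $w=z$ on $[\sigma,\sigma+2]$.

We now restart \eqref{mild} at $\sigma$, $\sigma+\frac14$ and $\sigma+\frac12$, and use \eqref{Tdiv} with $(p,r)=(2,5)$, $(\frac52,12)$ and $(4,\infty)$, respectively. Each time $1/p-1/r<1/3$, and $\|G(z)\|_p\le K\lambda$ by the preceding step. The initial value and $f$ are estimated in $L^2$ by Proposition \ref{semi}. Hence $\|z(t)\|_\infty\le K\lambda$ for $t\ge s_0=\sigma+\frac34$. For these times $\|\div G(z)\|_{3/2}\le K\|\nabla z\|_2$, and so
\[
\|\nabla z(t)\|_2\le K\lambda(t-s_0)^{-1/2}+K\int_{s_0}^t(t-s)^{-3/4}\|\nabla z(s)\|_2\,ds .
\]
As $z\in L^2(V)$, the singular Gronwall inequality completes the proof.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm2}.}~
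The assertions on $u_s$ are contained in Proposition \ref{decay}. We move the origin of time to an admissible instant. Let $\tau'>\tau$. By \eqref{tail}, for all small $k$,
\begin{equation}\label{base}
h(k,0)\le\|u(0)\|_2+\|\chi_{1/k}u_s\|_2+k^{-1}\|\nabla((1-\chi_{1/k})u_s)\|_2\le\frac\eps4k^{-1/2},
\end{equation}
where $\eps=C_2\tau'$ and $C_2\ge1$ is absolute. The size of $u(0)$ affects only how small $k$ must be. We decrease $k_*$ so that \eqref{base} holds for $k\le k_*$.

\smallskip
(i) For large $T$, apply Lemma \ref{key} at $(T^{-1/2},0)$ with $\Lambda=1$. Here $N\le KT^{1/4}$ and $\|\nabla\ell(0)\|_2\le KT^{-1/4}$. Thus
\[
\|w(T)\|_2^2+\int_0^T\big(\|\nabla w\|_2^2+\|\nabla m\|_2^2\big)dt\le KT^{1/2}.
\]
Each term of \eqref{Z} at time $T$ has $L^2$ norm at most $KT^{1/4}$. For the second term this follows from the bound $T^{1/2}\|\nabla S_ku_s\|_2\le T^{1/2}\|\nabla\ell(0)\|_2+\|u(0)\|_2$. This proves the first two estimates in (i).

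Suppose next that $\int_{t-2}^{t-1}\|\nabla v\|_2^2ds\le\lambda^2$. Choose an admissible $\sigma\in[t-2,t-1]$ with $\|\nabla v(\sigma)\|_2\le\lambda$. Since $h(k,\sigma)\le\lambda/k$, the decomposition at $(1,\sigma)$ satisfies $\|w(\sigma)\|_{H^1}+N+\|\nabla\ell(\sigma)\|_2\le C\lambda$. For small $\lambda$, Lemma \ref{local} and \eqref{m} give $\|v(t)\|_\infty\le K\lambda\le\kappa$. By Chebyshev's inequality, the times $t<T$ for which the supposition fails have measure at most $K\lambda^{-2}T^{1/2}$.

\smallskip
(ii) By Proposition \ref{decay}, $q\tau\le C\delta_1$. For small $\delta_1$ we therefore have $\tau\le\tau_0$, and $q\eps\le C\delta_1$ whenever $\tau'$ is close to $\tau$. All constants $C$ are now absolute. Put $\Lambda=2(32C_1)^2$ and $\gamma=\frac12-\frac1q$. Fix a large time $t$, and for $j\in\mathbb Z$ set
\[
k_j=2^j(\Lambda/t)^{1/2},\qquad\beta_j=\eps k_j^{-1/2}\,4^{-\gamma\max\{j,0\}} .
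\]
Then $\Lambda k_j^{-2}=4^{-j}t$ and $\beta_{j-1}\le2^{3/2-2/q}\beta_j\le4\beta_j$. Let $J\ge1$ be the largest index with $k_J\le k_*$.

We construct non-decreasing admissible times $\sigma_j$, $j\le J$, with $\sigma_j=0$ for $j\le0$ and $\frac124^{-j}t\le t-\sigma_j\le4^{-j}t$ for $j\ge0$, such that
\begin{equation}\label{ind}
h(k_j,\sigma_j)\le\beta_j/4,\qquad h(k_i,\sigma_j)\le\beta_i\quad(i<j).
\end{equation}
For $j\le0$ this follows from \eqref{base}.

Suppose that \eqref{ind} holds for an index $j\le J$, and let $w_j$ and $N_j$ belong to the decomposition at $(k_j,\sigma_j)$. Then \eqref{hyp} holds, and
\[
N_j\le\sum_{i\ge1}2^{-2i/q}\beta_j\le Cq\beta_j .
\]
We choose first the absolute constant $\delta_1$, and then $k_*$ independently of $t$, so small that
\[
e^{\frac14+C_1\Lambda\eps^2}\le2,\qquad C_1\Lambda^2\eps^2N_j^2\le\frac{\beta_j^2}{32},\qquad C_1k_j^{3/2}N_j\le\frac{\beta_j}{32}.
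\]
Since $2\{(9/32)^2+1/32\}<1/4$, Lemma \ref{key} yields
\begin{equation}\label{step}
\|w_j(s)\|_2^2+\int_{\sigma_j}^sQ(w_j)\le\frac{\beta_j^2}4,\qquad h(k_j,s)\le\beta_j\qquad(\sigma_j\le s\le t).
\end{equation}
If $0\le j<J$, the interval allowed for $\sigma_{j+1}$ lies in $[\sigma_j,t]$ and has length $\Lambda/(8k_j^2)$. By \eqref{step} it contains an admissible time $\sigma_{j+1}$ with $Q(w_j(\sigma_{j+1}))\le2k_j^2\beta_j^2/\Lambda$. Then \eqref{key2} gives
\[
h(k_{j+1},\sigma_{j+1})\le h(k_j,\sigma_{j+1})\le\frac{\beta_j}{32}+\frac{\beta_j}{32}\le\frac{\beta_{j+1}}4 .
\]
The second part of \eqref{ind} for $j+1$ follows from \eqref{step} for the indices $i\le j$. This completes the construction.

Consider the last decomposition $v=\ell-E\ell+w_J$. Since $k_J>k_*/2$, we have $\beta_J+N_J\le Kt^{-\gamma}$. Also $t-\sigma_J\ge\Lambda/2\ge2$, and $\|\nabla\ell(\sigma_J)\|_2\le C\eps k_*^{1/2}\le1$. By \eqref{step} there is an admissible $\sigma\in[t-2,t-1]$ with $\|w_J(\sigma)\|_{H^1}\le Kt^{-\gamma}$. For large $t$, Lemma \ref{local} and \eqref{m} imply
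\begin{equation}\label{final}
\|v(t)\|_\infty+\|v(t)-\ell(t)\|_{H^1}+\|v(t)-\ell(t)\|_\infty\le Kt^{-\gamma}.
\end{equation}

It remains to estimate $\ell(t)$. By \eqref{ind}, its part with frequencies in $k_j<|\xi|\le k_{j+1}$ has $L^2$ norm at most $\beta_j$. For $3<r\le q$ we have $0<1-3/r<2\gamma$, and also $1/2<2\gamma$. Hence
\[
\|\ell(t)\|_r\le C\sum_{j<J}k_j^{\frac32-\frac3r}\beta_j\le Kt^{-\frac12+\frac3{2r}},\qquad
\|\nabla\ell(t)\|_2\le C\sum_{j<J}k_j\beta_j\le Kt^{-\frac14}.
\]
Both bounds dominate $t^{-\gamma}$, so that \eqref{rates} follows from \eqref{final}. Finally, $\|\ell(t)\|_{3,\infty}\le C\eps$ by \eqref{emb}. Letting $t\to\infty$ and then $\tau'\downarrow\tau$, we get $\limsup\|v(t)\|_{3,\infty}\le C\tau\le C\mu$.\qed

\medskip
\noindent{\bf Proof of Theorem \ref{thm1}.}~
For small $\delta$, Proposition \ref{small} provides a stationary solution with $\theta+\|u_s\|_{3,\infty}\le C\,\Rey<1$. By Theorem \ref{thm2}, $\mu\le C\,\Rey$. Hence $q\mu\le C\delta\le\delta_1$ if $\delta$ is a sufficiently small absolute constant, and Theorem \ref{thm2} (ii) applies.\qed

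\begin{thebibliography}{99}
\bibitem{BSS} Barker, T., Seregin, G. and \v Sver\'ak, V., On stability of weak Navier-Stokes solutions with large $L^{3,\infty}$ initial data, Comm. Partial Differential Equations {\bf43} (2018), 628--651.
\bibitem{C} Calder\'on, C.P., Existence of weak solutions for the Navier-Stokes equations with initial data in $L^p$, Trans. Amer. Math. Soc. {\bf318} (1990), 179--200.
\bibitem{CJL} Chamorro, D., Jarr\'in, O. and Lemari\'e-Rieusset, P.-G., Some Liouville theorems for stationary Navier-Stokes equations in Lebesgue and Morrey spaces, arXiv:1806.03003.
\bibitem{FH} Farwig, R. and Hishida, T., Leading term at infinity of steady Navier-Stokes flow around a rotating obstacle, Math. Nachr. {\bf284} (2011), 2065--2077.
\bibitem{F} Finn, R., Stationary solutions of the Navier-Stokes equations, Proc. Symp. Appl. Math. {\bf17} (1965), 121--153.
\bibitem{G} Galdi, G.P., Steady flow of a Navier-Stokes fluid around a rotating obstacle, J. Elast. {\bf71} (2003), 1--31.
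\bibitem{Gb} Galdi, G.P., An Introduction to the Mathematical Theory of the Navier-Stokes Equations, 2nd ed., Springer, New York, 2011.
\bibitem{GHS} Galdi, G.P., Heywood, J.G. and Shibata, Y., On the global existence and convergence to steady state of Navier-Stokes flow past an obstacle that is started from rest, Arch. Rational Mech. Anal. {\bf138} (1997), 307--318.
\bibitem{GH} Galdi, G.P. and Hishida, T., The transition problem between time-independent motions of a body in a viscous liquid, arXiv:2503.00571.
\bibitem{GK} Galdi, G.P. and Kyed, M., Asymptotic behavior of a Leray solution around a rotating obstacle, in: Parabolic Problems, Birkh\"auser, Basel, 2011, 251--266.
\bibitem{GS} Galdi, G.P. and Silvestre, A.L., Strong solutions to the Navier-Stokes equations around a rotating obstacle, Arch. Rational Mech. Anal. {\bf176} (2005), 331--350.
\bibitem{He} Hedberg, L.I., On certain convolution inequalities, Proc. Amer. Math. Soc. {\bf36} (1972), 505--510.
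\bibitem{Hi} Hishida, T., An existence theorem for the Navier-Stokes flow in the exterior of a rotating obstacle, Arch. Rational Mech. Anal. {\bf150} (1999), 307--348.
\bibitem{HM} Hishida, T. and Maremonti, P., Navier-Stokes flow past a rigid body: attainability of steady solutions as limits of unsteady weak solutions, starting and landing cases, J. Math. Fluid Mech. {\bf20} (2018), 771--800.
\bibitem{HS} Hishida, T. and Shibata, Y., $L_p$-$L_q$ estimate of the Stokes operator and Navier-Stokes flows in the exterior of a rotating obstacle, Arch. Rational Mech. Anal. {\bf193} (2009), 339--421.
\bibitem{KPS} Karch, G., Pilarczyk, D. and Schonbek, M.E., $L^2$-asymptotic stability of singular solutions to the Navier-Stokes system of equations in $\R^3$, J. Math. Pures Appl. {\bf108} (2017), 14--40.
\bibitem{L} Leray, J., Sur le mouvement d'un liquide visqueux emplissant l'espace, Acta Math. {\bf63} (1934), 193--248.
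\bibitem{P} Palma, F., Navier-Stokes flow past a translating body: attainability of the steady state as limit of an $L^p$ weak solution, arXiv:2610.28150.
\bibitem{S} Serrin, J., On the stability of viscous fluid motions, Arch. Rational Mech. Anal. {\bf3} (1959), 1--13.
\bibitem{T} Takahashi, T., Attainability of a stationary Navier-Stokes flow around a rigid body rotating from rest, Funkcial. Ekvac. {\bf65} (2022), 111--138; arXiv:2004.00781.
\end{thebibliography}
\end{document}
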